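\documentclass[]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}

\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\cbdo}{\hfill$\Box$}
\newcommand{\E}{\mathbb E}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An asymptotic formula for the Erd\H{o}s intersection problem\\ with many common edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least size of an $n$-vertex graph that shares at least $k$ edges with each of its relabellings. In 1977 Erd\H{o}s asked for estimates of this function, and the cases $k=4$ and $k=5$ were settled recently. We let $k$ tend to infinity with $n$ and prove that
\[
f(n,k)=(1+o(1))\min\left\{\frac{\sqrt3}{2}\,n\sqrt k,\
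\min_{j=1,2,\ldots}\sqrt{\frac{2(j+1)}{27}}\Bigl(n+\frac kj\Bigr)^{3/2}\right\}
\]
whenever $k\leq c_0n$ or $k\geq C_0n$, where $c_0$ and $C_0$ are positive absolute constants. For the remaining $k$ we prove the upper bound. Thus the asymptotically extremal graphs change infinitely many times in the range where $k$ is linear in $n$. The main tool is a near-packing theorem for two graphs of sublinear maximum degree, which bounds the number of common edges in terms of the two degree sequences.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. Given a graph $G$ and a permutation $\sigma$ of $V(G)$, we write $\sigma(G)$ for the graph whose edges are the pairs $\sigma(u)\sigma(v)$ with $uv\in E(G)$. Put
\[
I_G(\sigma):=|E(G)\cap E(\sigma(G))|,\qquad \iota(G):=\min_\sigma I_G(\sigma).
\]
In 1977 Erd\H{o}s~\cite{Erdos} asked for the value, or an estimate, of
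\[
f(n,k):=\min\{|E(G)|:|V(G)|=n,\ \iota(G)\geq k\}.
\]
The problem was studied further by Mullin, Roy and Schellenberg~\cite{MRS}, and by \.Zak~\cite{zak1} in the language of near-packings. Related questions for two different graphs were considered by Eaton~\cite{E} and by Bollob\'as and Scott~\cite{BS}.

Recent progress concerns small $k$. Fang and Hou~\cite{FH} proved that $f(n,5)=2n-2$ for large $n$. \.Zak proved that $f(n,4)=2n-o(n)$ in~\cite{zak2}, and then that $f(n,4)=2n-4$ for large $n$ in~\cite{zak3}. As Fang and Hou point out, their method does not directly apply when $k$ grows with $n$. For large $k$, Erd\H{o}s observed that $f(n,k)$ has order $n\sqrt k$. In particular, a uniformly random permutation gives
\begin{equation}\label{average}
f(n,k)\geq\sqrt{k\tbinom n2}.
\end{equation}

Define
\[
F(n,k):=\min\left\{\frac{\sqrt3}{2}\,n\sqrt k,\
\min_{j=1,2,\ldots}\sqrt{\frac{2(j+1)}{27}}\Bigl(n+\frac kj\Bigr)^{3/2}\right\}.
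\]
We prove the following.

\begin{thm}\label{main}
There are constants $0<c_0<C_0$ with the following property. Let $k=k(n)\to\infty$ and $k\leq\binom n2$. Then $f(n,k)\leq(1+o(1))F(n,k)$. If $k\leq c_0n$ or $k\geq C_0n$, then
\[
f(n,k)=(1+o(1))F(n,k).
\]
\end{thm}

So the ratio $f(n,k)/(n\sqrt k)$ tends to $\sqrt3/2$ throughout the range $k\leq c_0n$, and to $1/\sqrt2$ when $k/n\to\infty$. For fixed $\kappa\geq C_0$ the limit of $f(n,\lceil\kappa n\rceil)/n^{3/2}$ exists. It is a piecewise algebraic function of $\kappa$ with infinitely many corners.

The first term in $F$ comes from a clique joined to a locally sparse regular graph, which generalizes Mullin's wheel~\cite{Erdos}. The other terms come from equal disjoint cliques together with a suitable proportion of isolated vertices. They become smaller than the first term at $k\approx0.808n$.

We do not compute $c_0$ and $C_0$, and we do not prove the matching lower bound for $c_0n<k<C_0n$, although we conjecture that it holds. In that range our upper bound is within a factor $\sqrt{3/2}+o(1)$ of~\eqref{average}.

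The hard case of Theorem~\ref{main} is $k=\Theta(n)$. Typical degrees then have order $\sqrt n$, and even the low-degree part of the graph need not be packable. We handle this case with a theorem about two arbitrary graphs. Let $B$ be the piecewise linear function on $[0,\infty)$ that equals $\binom x2$ at the integers, and put $h(x):=B(x)/x$ and $h(0):=0$. A \emph{coupling} of two sets of equal size is a non-negative function on their product with average $1$ in every row and every column.

\begin{thm}\label{near}
For every $\varepsilon>0$ and $K\geq1$ there is $\delta>0$ with the following property. Let $G_1,G_2$ be graphs of order $n\geq1/\delta$ and maximum degree at most $\delta n$, with $m_1$ and $m_2$ edges. Let $\pi\leq K$ be a coupling of $V(G_1)$ and $V(G_2)$. Then there is a random bijection $\sigma:V(G_1)\to V(G_2)$ such that
\[
\Pr(\sigma(v)=w)\leq\frac{\pi(v,w)+\varepsilon}{n}\qquad\text{for all }v,w,
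\]
and the expected number of common edges of $\sigma(G_1)$ and $G_2$ is at most
\[
\frac1n\sum_{v,w}\pi(v,w)\,
h\Bigl(\frac{d_{G_1}(v)d_{G_2}(w)\pi(v,w)}{n}\Bigr)
+\varepsilon\Bigl(n+\frac{m_1m_2}{n^2}\Bigr).
\]
\end{thm}

For example, fix $\lambda>0$ and take $\pi\equiv1$. Two graphs with maximum degrees $\Delta_1,\Delta_2=o(n)$ and $\Delta_1\Delta_2\sim\lambda n$ can then be placed with at most $(h(\lambda)+o(1))n$ common edges. By the convexity of $B$, disjoint unions of cliques show that this is best possible. Since $h(\lambda)=0$ exactly when $\lambda\leq1$, this gives the overlap that can be forced beyond the threshold of the Bollob\'as--Eldridge--Catlin packing conjecture~\cite{BE,Cat}. Kim and Liu~\cite{KL} recently proved an asymptotic form of that conjecture. We do not use their theorem, and Theorem~\ref{near} does not produce proper packings.

The selection rule behind Theorem~\ref{near} comes from the random-order proof of the Caro--Wei bound and of its extension by Alon, Kahn and Seymour~\cite{AKS}. We combine it with a random greedy matching process in the spirit of the nibble in~\cite{LS}. The device of exchanging high-degree vertices with a randomly matched set of buffer vertices is taken from~\cite{FH,zak2}.

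\section{Preliminaries}

Let $\|x\|$ denote the distance from $x$ to $\mathbb Z+\frac12$. For $x\geq0$,
\begin{equation}\label{B}
B(x)=\max_{j=0,1,\ldots}\Bigl(jx-\tbinom{j+1}2\Bigr)
=\tfrac12\bigl(x-\tfrac12\bigr)^2-\tfrac12\|x\|^2 .
\end{equation}
Hence $h$ is non-decreasing, and
\begin{equation}\label{square}
B(x)\leq\tfrac12(x-c)^2\qquad(0\leq c\leq\tfrac12).
\end{equation}
We also write
\[
h(x)=\frac{x-1}2+\varphi(x),\qquad
\varphi(x)=\frac1{8x}-\frac{\|x\|^2}{2x},\qquad\varphi(0)=\frac12 .
\]
The function $\varphi$ is continuous, $0\leq\varphi\leq\frac12$, and $\varphi(x)\leq\frac18$ for $x\geq\frac34$.

\begin{thm}[\cite{SS}]\label{Sp}
Two graphs of order $n$ whose maximum degrees satisfy $2\Delta_1\Delta_2<n$ have a packing, that is, a bijection between their vertex sets with no common edge.
\end{thm}

The exchange argument of~\cite{SS} also gives the next lemma.

\begin{lem}\label{spread}
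In the setting of Theorem~\ref{Sp}, a uniformly random packing $\sigma$ satisfies $\Pr(\sigma(v)=w)\leq1/(n-2\Delta_1\Delta_2)$ for all $v,w$.
\end{lem}

\prf
Take a packing with $\sigma(v)=w$ and exchange the images of $v$ and a vertex $u$. At most $\Delta_1\Delta_2$ choices of $u$ create a common edge at $v$, and at most $\Delta_1\Delta_2$ create one at $u$. Every other choice gives a packing. This packing determines $u$, as the preimage of $w$, and hence it determines $\sigma$.
\cbdo

\begin{pro}\label{upper}
If $k\to\infty$ and $k\leq\binom n2$, then $f(n,k)\leq(1+o(1))F(n,k)$.
\end{pro}

\prf
Put $\kappa=k/n$, and let $j\geq1$ be an integer minimizing $(j+1)(1+\kappa/j)^3$. Then
\begin{equation}\label{j}
j\geq2\kappa .
\end{equation}
Indeed, if $j<2\kappa$, then replacing $j$ by $j+1$ multiplies the expression by at most $(1+z)(1-z/3)^3<1$, where $z=1/(j+1)$. The AM--GM inequality and the trial value $\lceil2\kappa\rceil$ give
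\begin{equation}\label{twosided}
\frac\kappa2\leq\frac2{27}(j+1)\Bigl(1+\frac\kappa j\Bigr)^3\leq\frac{\kappa+1}2 .
\end{equation}
So the first term in $F$ matters only for $k\leq2n$. After passing to subsequences, the following three constructions suffice. Fix a small $\varepsilon>0$.

\medskip\noindent\emph{The first term, for $k\leq2n$.}
Take an even integer $a=(1+\varepsilon+o(1))\sqrt{k/3}$. The set $\{1,\ldots,M\}$ contains a Sidon set of size $(1-o(1))\sqrt M$, see~\cite{BC}. So there is a Sidon set $S$ of $a/2$ positive integers smaller than $(n-a)/2$. The Cayley graph of $\mathbb Z_{n-a}$ with generators $\pm S$ is $a$-regular, and any two of its vertices have at most six common neighbours. By counting paths of length two, any $a$ of its vertices span $O(a^{3/2})$ edges. Add a set $A$ of $a$ universal vertices. The resulting graph $G$ has at most $3an/2$ edges.

If $|A\cap\sigma(A)|\geq3$, then $I_G(\sigma)\geq3n-6\geq k$. Otherwise $A_1=A\setminus\sigma(A)$ and $A_2=\sigma(A)\setminus A$ have at least $a-2$ elements each. There are three disjoint sets of common edges: the pairs between $A_1$ and $A_2$, the edges of $G-A$ meeting $A_2$, and the edges of $\sigma(G)-\sigma(A)$ meeting $A_1$. Thus $I_G(\sigma)\geq3a^2-O(a^{3/2})\geq k$.

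\medskip\noindent\emph{The second term, for $k=o(n^2)$.}
Put $y=\frac23(1+\kappa/j)$ and $N=\lfloor\sqrt{yn/(j+1)}\rfloor$. By~\eqref{j} and~\eqref{twosided}, $y\leq1$ and $N\to\infty$. Divide $\lceil yn\rceil$ vertices as equally as possible into $N$ cliques, and leave the other vertices isolated. This graph $G$ has at most
\[
(1+o(1))\frac{y^2n^2}{2N}=(1+o(1))\sqrt{\frac{2(j+1)}{27}}\Bigl(n+\frac kj\Bigr)^{3/2}
\]
edges. The $N^2$ intersections of a clique of $G$ with a clique of $\sigma(G)$ contain at least $(2y-1)n$ vertices in total. By~\eqref{B},
\[
I_G(\sigma)\geq j(2y-1)n-\tbinom{j+1}2N^2\geq j\bigl(\tfrac32y-1\bigr)n=k .
\]

\medskip\noindent\emph{The second term, for $k=\Omega(n^2)$.}
Take the binomial random graph with edge probability $p=\min\{1,(1+\varepsilon)\sqrt{2k}/n\}$. If $p=1$, then $\iota(G)=\binom n2\geq k$. Otherwise $\E I_G(\sigma)\geq p^2\binom n2$ for every $\sigma$, and changing one edge changes $I_G(\sigma)$ by at most two. The bounded differences inequality gives $\Pr(I_G(\sigma)<k)\leq e^{-\Omega(n^2)}$. So with high probability $\iota(G)\geq k$ and $|E(G)|\leq(1+2\varepsilon)n\sqrt{k/2}$, which suffices by~\eqref{twosided}.
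\cbdo

\medskip
It is convenient to invert the second term in $F$. For $D>0$ put
\[
\Psi(D):=\max_{j=1,2,\ldots}\ j\left(\frac32\Bigl(\frac{D^2}{j+1}\Bigr)^{1/3}-1\right).
\]
This function is continuous. For $\kappa>0$, we have $\kappa\leq\Psi(D)$ if and only if
\begin{equation}\label{inverse}
D/2\geq\sqrt{2(j+1)/27}\,(1+\kappa/j)^{3/2}\quad\text{for some }j\geq1.
\end{equation}

\begin{lem}\label{psi}
The following statements hold as $D\to\infty$.
\begin{enumerate}
\item[(a)] Let $\theta=\vartheta/D^2$ with $0\leq\vartheta=O(1)$. Put $y=1-\theta$, $\omega=1-2\theta$ and $x=\omega D^2/y^4$. Then $\omega h(x)\leq\Psi(D)$, and
\[
\omega\Bigl(\frac{x-1}2+\frac1{8x}\Bigr)
=\frac{D^2-1}2+\frac{\vartheta-\vartheta^2+1/8+o(1)}{D^2}.
\]
\item[(b)] $\Psi(D)\geq(D^2-1)/2+(1/3-o(1))/D^2$.
\item[(c)] If $0\leq D-R=O(1)$, then $\Psi(D)-\Psi(R)\geq(1-o(1))D(D-R)$.
\end{enumerate}
\end{lem}

\prf
By~\eqref{B}, $\omega h(x)$ is the maximum over $j$ of $j(2y-1)-j(j+1)y^4/(2D^2)$. The maximum of this expression over $y>0$ is the $j$th term in $\Psi(D)$. The expansion in (a) follows from $\omega x=D^2(1-\theta^2/y^2)^2$.

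For (b), choose $|z|\leq\frac12$ with $D^2+1-z\in\mathbb Z+\frac12$, and apply (a) with $\vartheta=\frac12-\frac z3$. Since $x=D^2+2\vartheta+o(1)$, we have $\|x\|=|z|/3+o(1)$. It remains to note that
\[
\vartheta-\vartheta^2+\frac18-\frac{z^2}{18}=\frac38-\frac{z^2}6\geq\frac13 .
\]

For (c), let $\kappa=\Psi(R)$ be attained at $j$. This $j$ minimizes $(j+1)(1+\kappa/j)^3$, so $j\geq2\kappa$ by~\eqref{j}. Hence
\[
\Psi(D)-\Psi(R)\geq(\kappa+j)\bigl((D/R)^{2/3}-1\bigr)\geq(2-o(1))\kappa(D-R)/D,
\]
and $\kappa\geq(\frac12-o(1))D^2$ by (b).
\cbdo

\section{Proof of Theorem \ref{near}}

Fix $\eta>0$, small in terms of $\varepsilon$ and $K$. In this section the constants in $O(\cdot)$ depend only on $\eta$ and $K$, and $\delta$ is chosen last.

A \emph{pair} is an element $x=(v,w)$ of $V(G_1)\times V(G_2)$. Pairs $(v,w)$ and $(v',w')$ \emph{conflict} if $vv'\in E(G_1)$ and $ww'\in E(G_2)$. The common edges of a bijection correspond to the conflicts among its pairs. Put
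\[
\lambda_x:=d_{G_1}(v)d_{G_2}(w)/n,\qquad p_x:=(1-\eta)\pi(v,w).
\]
Thus $x$ conflicts with $n\lambda_x$ pairs. Call $x$ \emph{regular} if $\eta\leq\lambda_x\leq1/\eta$. For $t\geq0$ and $y=0,1,\ldots$, let
\[
q_x(t,y):=\begin{cases}
\min\{1,\max\{0,\lambda_xp_x-y\}\},&\text{if $x$ is regular},\\
\mathbf 1_{\{t<p_x\}},&\text{otherwise},
\end{cases}
\]
and let $s_x(t):=\E q_x(t,\Po(\lambda_xt))$, where $\Po(\lambda)$ is a Poisson variable with mean $\lambda$. For $\lambda>0$ we have $\int_0^\infty\Pr(\Po(\lambda t)=y)\,dt=1/\lambda$. It follows that $\int_0^\infty s_x=p_x$ for every $x$, and that for regular $x$
\begin{equation}\label{rank}
\int_0^\infty\sum_y y\,q_x(t,y)\Pr(\Po(\lambda_xt)=y)\,dt
=\frac{B(\lambda_xp_x)}{\lambda_x}=p_xh(\lambda_xp_x).
\end{equation}
For regular $x$ we have $s_x(t)\leq\Pr(\Po(\eta t)\leq K/\eta)$. So there is $T=T(\eta,K)$ with $\int_0^Ts_x\geq p_x-\eta$ for all $x$. For a vertex $v$ of either graph, put
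\[
u_v(t):=1-\frac1n\sum_{x\ni v}\int_0^ts_x .
\]
Then $\eta\leq u_v\leq1$ and $u_v(T)\leq2\eta$.

We build a partial bijection during the time interval $[0,T]$. Initially all vertices are \emph{free}. Let $Z_v(t)=1/u_v(t)$ if $v$ is free at time $t$, and $Z_v(t)=0$ otherwise. Each pair $x=(v,w)$ is \emph{proposed} at rate $Z_vZ_w/n$. Let $Y_x(t)$ count the proposals of pairs conflicting with $x$ up to time $t$, including the unsuccessful ones. A proposal of $x$ is \emph{accepted} with probability $q_x(t,Y_x(t))$. In that case $v$ is mapped to $w$, and both cease to be free.

By the drift of a quantity we mean its conditional expected rate of change. The quantity minus the integral of its drift is a martingale, whose variance is the expected sum of the squared jumps.

For $v\in V(G_1)$, and symmetrically for $v\in V(G_2)$, put
\[
\xi_v(t):=\frac1n\sum_w\bigl(Z_w(t)q_{vw}(t,Y_{vw}(t))-s_{vw}(t)\bigr).
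\]
Then $\xi_v=O(1)$, and the drift of $Z_v$ equals $-Z_v\xi_v/u_v$.

\begin{cl}\label{poisson}
For all $\tau\leq T$ and all $v$ we have $\E|\xi_v(\tau)|=O(\sqrt\delta)$. Moreover, let $S$ be a set of at most four vertices, $x$ a pair, and $\psi$ a function bounded by $O(1)$ which is constant if $x$ is not regular. Then
\begin{equation}\label{product}
\E\Bigl[\psi(Y_x(\tau))\prod_{v\in S}Z_v(\tau)\Bigr]=\E\psi(\Po(\lambda_x\tau))+O(\sqrt\delta).
\end{equation}
\end{cl}

\prf
Put $\Phi(t)=\max_v\E|\xi_v(t)|$. For a set $U$ of vertices of one graph, let $Z_U$ be the average of $Z_v$ over $U$. It has at most $|U|$ jumps, each of size $O(1/|U|)$. Hence
\begin{equation}\label{sets}
\E|Z_U(t)-1|=O\Bigl(\sqrt\delta+\int_0^t\Phi\Bigr)\qquad\text{if }|U|\geq\eta/\delta .
\end{equation}
If $x=(v,w)$ is regular, then $N(v)$ and $N(w)$ both have at least $\eta/\delta$ elements, and $Y_x$ increases by one at rate $\lambda_xZ_{N(v)}Z_{N(w)}$. For $t\leq\tau$ put
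\[
\psi_x(t,y):=\E\psi\bigl(y+\Po(\lambda_x(\tau-t))\bigr).
\]
The drift of $\psi_x(t,Y_x(t))$ is
\begin{equation}\label{drift}
\lambda_x\bigl(Z_{N(v)}Z_{N(w)}-1\bigr)\bigl(\psi_x(t,Y_x+1)-\psi_x(t,Y_x)\bigr).
\end{equation}
By~\eqref{sets}, its expected absolute value is $O(\sqrt\delta+\int_0^t\Phi)$. If $\psi$ is constant, the drift is zero for every $x$.

Fix $v$, say in $G_1$. For the pair $(v,w)$ take $\psi=q_{vw}(\tau,\cdot)$, and consider
\[
M(t):=\frac1n\sum_wZ_w(t)\psi_{vw}(t,Y_{vw}(t)).
\]
Then $M(\tau)-M(0)=\xi_v(\tau)$. The processes $Z_w$ and $Y_{vw}$ never jump together, so the expected absolute drift of $M$ is $O(\Phi(t)+\sqrt\delta+\int_0^t\Phi)$. A proposal of $(v',w')$ affects only the summands with $w\in N(w')\cup\{w'\}$, so every jump of $M$ is $O(\delta)$. Each summand jumps $O(1)$ times in expectation, so the expected sum of the absolute jumps of $M$ is $O(1)$. The martingale part of $M$ therefore has variance $O(\delta)$. We obtain
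\[
\Phi(\tau)=O\Bigl(\sqrt\delta+\int_0^\tau\Phi\Bigr),
\]
and Gr\"onwall's inequality gives $\Phi=O(\sqrt\delta)$.

For~\eqref{product}, consider $\psi_x(t,Y_x)\prod_{v\in S}Z_v$. Two of the $Z_v$ jump together at rate $O(1/n)$, and one of them jumps together with $Y_x$ at rate $O(\delta)$. So the drift of the product obeys the product rule up to an error $O(\delta)$. By~\eqref{drift} and the bound on $\Phi$, its expected absolute value is $O(\sqrt\delta)$. Integrating from $0$ to $\tau$ proves the claim.
\cbdo

\medskip
Let $X_x(t)\leq Y_x(t)$ be the number of accepted pairs conflicting with $x=(v,w)$. The drift of $Z_vZ_wX_x$ is
\[
\frac1n\sum_{x'}Z_vZ_wZ_{v'}Z_{w'}q_{x'}(t,Y_{x'})
+X_x\cdot O\bigl(|\xi_v|+|\xi_w|+1/n\bigr),
\]
where $x'=(v',w')$ runs over the pairs conflicting with $x$. The variable $X_x$ is dominated by a Poisson variable of mean $O(\lambda_x)$, and $\E\xi_v^2=O(\sqrt\delta)$. Apply~\eqref{product} to the first term and the Cauchy--Schwarz inequality to the second. As $\int_0^ts_{x'}\leq\min\{t,K\}$, we get
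\begin{equation}\label{accepted}
\E[Z_vZ_wX_x](t)\leq\lambda_x\min\{t,K\}+O(\delta^{1/4})(1+\lambda_x).
\end{equation}

By~\eqref{product}, the pair $x$ is accepted with probability at most $(p_x+O(\sqrt\delta))/n$. Charge each conflict between accepted pairs to the later pair. The expected charge of $x$ is
\[
\frac1n\int_0^T\E\bigl[Z_vZ_wq_x(t,Y_x)X_x\bigr]\,dt .
\]
If $x$ is regular, the integral is at most $p_xh(\lambda_xp_x)+O(\sqrt\delta)$, by $X_x\leq Y_x$, \eqref{product} and~\eqref{rank}. Otherwise, by~\eqref{accepted}, it is at most $\lambda_xp_x^2/2+O(\delta^{1/4})(1+\lambda_x)$. In this case
\[
\lambda_xp_x^2/2\leq p_xh(\lambda_xp_x)+K^2\eta(1+\lambda_x).
\]
This is clear for $\lambda_x<\eta$, and for $\lambda_x>1/\eta$ it follows from $h(z)\geq(z-1)/2$.

It remains to complete the bijection. At time $T$, each graph has at least $\eta nZ_{V(G_1)}(T)$ free vertices. By~\eqref{sets}, there are fewer than $\eta n/2$ of them with probability $O(\sqrt\delta)$. In that event we discard the accepted pairs and take a uniformly random bijection. This adds $O(\sqrt\delta)/n$ to the probability of each pair, and $O(\sqrt\delta)m_1m_2/n^2$ to the expected number of conflicts.

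In the other event we match the free vertices uniformly at random. The indicator that $v$ is free is at most $2\eta Z_v(T)$. By~\eqref{product}, a given pair $x$ is used in this last step with probability at most $9\eta/n$, and two given conflicting pairs with probability at most $65\eta^2/n^2$. By~\eqref{accepted}, the use of $x$ in this step creates at most $9\eta K(1+\lambda_x)/n$ conflicts with accepted pairs in expectation.

Finally, $\frac1n\sum_x(1+\lambda_x)=n+4m_1m_2/n^2$, and $h$ is non-decreasing. Choosing first $\eta$ and then $\delta$ small enough gives both assertions.
\cbdo

\section{Proof of Theorem \ref{main}}

In view of Proposition~\ref{upper}, we need only upper bounds on $\iota(G)$. We begin with sparse graphs, for which Lemma~\ref{spread} is enough.

\begin{lem}\label{sparse}
If $G$ has order $n$ and size $m=o(n^{3/2})$, then $\iota(G)\leq(\frac43+o(1))m^2/n^2$.
\end{lem}

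\prf
Choose $\Delta=o(\sqrt n)$ with $m/n=o(\Delta)$. Let $H$ be the set of vertices of degree greater than $\Delta$, and let $L=V(G)\setminus H$. Then $|H|=o(n)$. Choose the images and the preimages of the vertices of $H$ by two independent uniformly random injections $H\to L$. Complete the permutation by a uniformly random packing of the two remaining induced subgraphs. By Lemma~\ref{spread}, whatever the injections are, this packing uses each pair with probability at most $(1+o(1))/n$.

Let $z$, $p$ and $\ell$ be the numbers of edges inside $H$, between $H$ and $L$, and inside $L$. No edge inside $L$ is mapped to an edge inside $L$. Up to a factor $(1+o(1))/n^2$, the expected numbers of the other common edges are bounded as follows:
\begin{itemize}
\item $p^2$ for $H$--$L$ edges mapped to $H$--$L$ edges;
\item $4p\ell$ for $H$--$L$ edges mapped to edges inside $L$, or conversely;
\item $4z\ell$ for edges inside $H$ mapped to edges inside $L$, or conversely.
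\end{itemize}
With $s=p+z$, the sum is at most $s^2+4s(m-s)\leq4m^2/3$.
\cbdo

\medskip
For graphs with $\Theta(n^{3/2})$ edges we reduce the problem to an inequality about degrees. A \emph{profile} is a finite set $L$ with two functions $r>0$ and $a\geq0$ on it. We write $\av{\cdot}$ for the average over $L$ or over $L\times L$. In an expression depending on $(v,w)\in L\times L$, unprimed functions are evaluated at $v$ and primed functions at $w$. The \emph{measure} of $S\subseteq L$ is $|S|/|L|$, and the \emph{mass} of the profile is $\av r+2\av a$.

A \emph{plan} consists of a symmetric coupling $\pi$ of $L$ with itself and two functions $\zeta_1,\zeta_2\geq0$ on $L$ with average $1$. Put
\[
\Lambda(\pi):=\av{\pi h(rr'\pi)},\qquad
b(w):=\frac1{|L|}\sum_va(v)\pi(v,w),
\]
\[
\Gamma(\zeta):=\min\bigl\{\av{r\zeta}\max b,\ \av{rb}\max\zeta\bigr\}.
\]
The \emph{cost} of the plan is
\[
\Lambda(\pi)+\av{a\zeta_1}\av{a\zeta_2}+\Gamma(\zeta_1)+\Gamma(\zeta_2).
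\]

\begin{lem}\label{profile}
Let $K\geq1$ and $\varepsilon>0$, and let $n$ be sufficiently large. For every graph $G$ of order $n$ and size $m\leq Kn^{3/2}$ there is a profile, with mass within $\varepsilon$ of $2m/n^{3/2}$, in which every plan with $\pi,\zeta_1,\zeta_2\leq K$ has cost at least $\iota(G)/n-\varepsilon$.
\end{lem}

\prf
Let $\varepsilon'$ be small in terms of $K$ and $\varepsilon$, and take $\delta$ from Theorem~\ref{near} for $\varepsilon'$ and $K$. Let $H$ be the set of vertices of degree greater than $\delta n/2$, so $|H|=O(\sqrt n)$. Put $L=V(G)\setminus H$, $N=|L|$, and
\[
r(v)=\frac{d_G(v,L)+1}{\sqrt N},\qquad a(v)=\frac{d_G(v,H)}{\sqrt N},
\]
where $d_G(v,S)$ is the number of neighbours of $v$ in $S$. Since $H$ spans $O(n)$ edges, the mass is $2m/n^{3/2}+o(1)$.

Given a plan, apply Theorem~\ref{near} to $\pi$ and two copies of $G[L]$, obtaining a random permutation $\sigma_0$ of $L$. Then choose vertices $y_x,z_x\in L$ for $x\in H$ one at a time, with distributions $\zeta_1/N$ and $\zeta_2/N$ respectively. Condition each choice on keeping all the vertices $y_x$ and $\sigma_0(z_x)$ distinct. Whatever the earlier choices were, this increases each probability by a factor of at most $1+o(1)$. Define
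\begin{equation}\label{special}
\sigma(x)=y_x,\qquad\sigma(z_x)=x,\qquad
\sigma(\sigma_0^{-1}(y_x))=\sigma_0(z_x)\qquad(x\in H),
\end{equation}
and $\sigma=\sigma_0$ elsewhere. This is a permutation of $V(G)$. The pairs in~\eqref{special} are said to have types 1, 2 and 3, and the other pairs are \emph{ordinary}.

We bound the expected numbers of conflicts, omitting errors $O_K(\varepsilon'n)+o(n)$. Ordinary pairs have at most $N\Lambda(\pi)$ conflicts among themselves. A conflict between $(x,y_x)$ and $(z_{x'},x')$ requires $xz_{x'},y_xx'\in E(G)$. Summing over $x$ and $x'$ gives at most $N\av{a\zeta_1}\av{a\zeta_2}$ such conflicts. The number of conflicts between type 1 and ordinary pairs is at most
\[
\sum_{v\in L}d_G(v,H)\sum_{(w,w')}\frac{\zeta_1(w)\pi(v,w')}{N^2}
=\frac1{\sqrt N}\sum_{(w,w')}\zeta_1(w)b(w')\leq N\Gamma(\zeta_1),
\]
where $(w,w')$ runs over the ordered edges of $G[L]$. As $\pi$ is symmetric, type 2 gives $N\Gamma(\zeta_2)$ in the same way.

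Given $\sigma_0$, a pair of type 3 conflicts with $(v,\sigma_0(v))$ with probability $O(r(v)r(\sigma_0(v))/N)$. Since $\Pr(\sigma_0(v)=w)=O(1/N)$, the sum over $v$ has expectation $O(1)$. These conflicts contribute $O(\sqrt n)$ in total.

There remain $O(n)$ possible conflicts between two pairs in~\eqref{special}. Each requires an edge between two vertices of $L$ that, given $\sigma_0$, are determined by two different random choices. This has probability $O(m/N^2)=O(n^{-1/2})$, so these conflicts also contribute $O(\sqrt n)$.
\cbdo

\begin{lem}\label{small}
There is $D_0>0$ such that every profile of mass $D\leq D_0$ has a plan with $\pi,\zeta_1,\zeta_2\leq2$ and cost at most $D^2/3$.
\end{lem}

\prf
Put $\gamma=\min\{1,1/(2r+2a)\}$ and
\[
q=1-\av\gamma,\qquad A_0=\av{r\gamma},\qquad A_1=\av{a\gamma},\qquad
\eta=\av{(r+2a)(1-\gamma)}.
\]
Then $D=A_0+2A_1+\eta$. Since $r+a>\frac12$ wherever $\gamma<1$, we have $q\leq2\eta\leq2D$. Let $\alpha=\gamma/(1-q)$ and $\beta=1-\alpha$, so that $-O(q)\leq\beta\leq1$. Take $\zeta_1=\zeta_2=\alpha$ and $\pi=1-\beta\beta'$. Then $0\leq\pi\leq1+O(q)$.

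For small $D$ we have $r\alpha\leq1/\sqrt2$, so~\eqref{square} applies with $c=rr'\alpha\alpha'$. Since $\pi-\alpha\alpha'=\alpha\beta'+\beta\alpha'$, it gives
\begin{align*}
\Lambda(\pi)&\leq\av{r\alpha^2}\av{r\beta^2}+\av{r\alpha\beta}^2
=\av{r\alpha}\av{r\beta}-\av{r\alpha\beta}\av{r(\alpha^2+\beta^2)}\\
&\leq A_0\av{r(1-\gamma)}+O(qD^2).
\end{align*}
Also $\Gamma(\alpha)\leq(1+O(q))A_0\av a$. Hence the cost is at most
\[
A_0\eta+A_1^2+2A_0A_1+O(\eta D^2).
\]
Expanding shows that
\[
D^2-3(A_0\eta+A_1^2+2A_0A_1)
=\tfrac13D\eta+\bigl(A_0-A_1-\tfrac23\eta\bigr)^2+2A_1\eta+\tfrac29\eta^2 .
\]
So the cost is at most $D^2/3-D\eta/9+O(\eta D^2)$, which is at most $D^2/3$ for small $D$.
\cbdo

\begin{lem}\label{large}
There is $D_1$ such that every profile of mass $D\geq D_1$ has a plan with $\pi,\zeta_1,\zeta_2\leq6D^2$ and cost at most $\Psi(D)$.
\end{lem}

\prf
Suppose that there is a sequence of counterexamples with $D\to\infty$. All asymptotic notation in this proof refers to that sequence. Put $R=\av r$ and $\bar a=\av a$, so that $D=R+2\bar a$. Let
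\[
Z:=\{v\in L:r(v)\leq3/(4D)\},
\]
and write the measure of $Z$ as $\theta=\vartheta/D^2$. We first show that a counterexample must have many nearly isolated vertices.

\begin{cl}\label{rough}
We have $\frac16\leq\vartheta=O(1)$, $\bar aD\leq3\vartheta$ and $\av{|r-D|}=O(1)$.
\end{cl}

\prf
Choose $\rho>0$ so that $\alpha=\min\{2,\rho/r\}$ has average $1$. Put
\[
\beta=1-\alpha,\qquad g=r\alpha/\rho=\min\{1,2r/\rho\},\qquad\tau=1-\av g .
\]
Since $(1-g)\alpha=2(1-g)$, we have $\av{g\alpha}=1-2\tau$ and $\av{g\beta}=\tau$. It follows that
\[
u:=\av{r\beta^2}=R-\rho,\qquad P:=\av{r\beta}=u+\tau\rho .
\]
Consider the two plans with $\zeta_1=\zeta_2=1$ and $\pi=1$ or $\pi=1-\beta\beta'$. Let $\Theta$ be the larger of the two values of $\av{\pi\varphi(rr'\pi)}$. Each plan has cost at most
\[
\tfrac12\av{rr'\pi^2}-\tfrac12+\Theta+\bar a^2+2\av{ar'\pi}.
\]
For the first plan this is $(D^2-1)/2+\Theta-\bar a^2$. For the second, as $|\beta|\leq1$, it is at most $(D^2-1)/2+\Theta-(P-\bar a)^2+u^2/2$. Both costs exceed $\Psi(D)$, so Lemma~\ref{psi}(b) gives
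\begin{equation}\label{Q}
Q:=\max\{\bar a^2,(P-\bar a)^2-u^2/2\}\leq\Theta-\frac{1/3-o(1)}{D^2}.
\end{equation}
As $0\leq u\leq P$, comparing $\bar a$ with $P/4$ shows that $Q\geq P^2/16$. Since $\Theta\leq\frac12$, we get $\bar a,P=O(1)$ and $\rho=D-O(1)$.

By~\eqref{square} with $c=gg'/2$,
\[
\pi\varphi(rr'\pi)\leq\frac{\pi(1-gg')}2+\frac{(gg')^2}{8rr'}.
\]
For both plans $\av{\pi gg'}\geq1-2\tau$, and $\av{g^2/r}=\av{g\alpha}/\rho\leq1/\rho$. Thus
\[
P^2/16\leq\Theta\leq\tau+1/(8\rho^2)\leq P/\rho+1/(8\rho^2).
\]
Hence $P$, $u$ and $\bar a$ are $O(1/D)$, and $\tau=O(1/D^2)$.

On the set $W=\{r<\rho/2\}$ we have $\beta=-1$. Its measure is therefore $\tau+\av{g\mathbf 1_W}\leq\tau+2u/\rho=O(1/D^2)$. Outside $W$ we have $|r-\rho|=r|\beta|$, and $\av{r|\beta|}\leq\sqrt{Ru}=O(1)$. This proves $\av{|r-D|}=O(1)$.

We now estimate $\Theta$ more carefully. Pairs with $r,r'\geq1$ contribute at most
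\[
\tfrac18\av{r^{-1}\mathbf 1_{\{r\geq1\}}}^2
\leq\tfrac18\bigl(1/\rho+\av{\mathbf 1_W}\bigr)^2=\frac{1/8+o(1)}{D^2}.
\]
The set $\{r<1\}$ contains $Z$ and has measure at most $(1+o(1))\tau$. In particular, $\vartheta=O(1)$. For every $v$, the average of $\pi\varphi(rr'\pi)$ over $w$ is at most $\frac12$. For $v\notin Z$ it is at most $\frac18+o(1)$. Indeed, for all $w$ outside a set of measure $o(1)$ we have $r'\sim D$ and $\pi=1+o(1)$, so $rr'\pi\geq\frac34-o(1)$. Consequently,
\[
D^2\Theta\leq\tfrac18+\tfrac34\vartheta+\tfrac14D^2\tau+o(1).
\]
Put $M=D\max\{\bar a,\tau\rho-\bar a\}$. Then $D^2Q\geq M^2$ and $D^2\tau\leq2M+o(1)$, so~\eqref{Q} gives
\[
\tfrac13-o(1)\leq\tfrac18+\tfrac34\vartheta+\tfrac12M-M^2 .
\]
Since $M/2-M^2\leq\frac1{16}$, we obtain $\vartheta\geq\frac7{36}-o(1)>\frac16$. If $M\geq3\vartheta$, the right-hand side is at most $\frac18+\frac9{64}<\frac13$, which is impossible. So $\bar aD\leq M<3\vartheta$.
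\cbdo

\begin{cl}\label{fine}
There is a symmetric coupling $\pi\leq3$ with $\Lambda(\pi)\leq\Psi(R)$.
\end{cl}

\prf
We match $Z$ preferentially with the vertices of larger degree, so as to level the degrees that remain. Put
\[
y=1-\theta,\qquad\omega=1-2\theta,\qquad\epsilon=\theta/\omega,\qquad C=L\setminus Z,
\]
and let $\av\cdot_C$ denote the average over $C$. For $v\in C$, let $m(v)$ be the point of $[1-\epsilon,1+\epsilon]$ nearest to $\ell/r(v)$, where $\ell>0$ is chosen so that $\av m_C=1$. By Claim~\ref{rough}, two thirds of the elements of $C$ have $r=D+O(1)$. They cannot all have $m=1+\epsilon$, nor can they all have $m=1-\epsilon$. So $\ell=D+O(1)$.

Define a symmetric function $\pi$ by
\[
\pi(v,w)=\begin{cases}
0,&v,w\in Z,\\
\bigl(1+(1-m(w))/\epsilon\bigr)/y,&v\in Z,\ w\in C,\\
\omega m(v)m(w)/y^2,&v,w\in C.
\end{cases}
\]
Every row has average $1$, and $0\leq\pi\leq2/y$. Put $s=\av r_C$ and $R_C=ys=R-\av{r\mathbf 1_Z}$.

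First let $v\in Z$, $w\in C$ and $x=rr'\pi$. If $r'\leq1.01D$, then $x\leq1.52$, and hence $h(x)\leq0.23x$. For the other $w$ we use $h(x)\leq x/2$ and $\av{r\mathbf 1_{\{r>1.01D\}}}=O(1)$. The contribution of $Z\times C$ and $C\times Z$ to $\Lambda(\pi)$ is thus at most
\[
\bigl(2\cdot0.23\cdot1.01D\cdot2/y+O(1)\bigr)\av{r\mathbf 1_Z}
\leq0.95D(R-R_C)\leq\Psi(R)-\Psi(R_C),
\]
by Lemma~\ref{psi}(c).

It remains to bound the contribution of $C\times C$ by $\Psi(R_C)$. Let $\E$ and $\Pr$ refer to independent $v,w\in C$, each chosen with density $m$. Put $\hat r=rm$ and $x=\omega\hat r\hat r'/y^2$. The contribution in question is $\omega\E h(x)$. Define
\[
x_0=\omega s^2/y^2,\qquad x_1=\omega\ell^2/y^2,
\]
\[
\mu=D\,\E|\hat r-\ell|,\qquad\nu=\Pr(\hat r\neq\ell),\qquad V=D^3\av{r(1-m)^2}_C .
\]
Note that $x_0\sim x_1\sim D^2$, $\mu=O(D)$ and $V=O(1)$.

If $\hat r>\ell$, then $m=1-\epsilon$, and if $\hat r<\ell$, then $m=1+\epsilon$. Using $\av{1-m}_C=0$, we get
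\[
s-\E\hat r=\av{r(1-m)^2}_C+2\av{(\hat r-\ell)(1-m)}_C
=\frac{V+(2\vartheta+o(1))\mu}{D^3}.
\]
Together with $|\E\hat r-\ell|\leq\mu/D$, this yields
\begin{equation}\label{mean}
\E x=x_0-(2+o(1))\frac{V+2\vartheta\mu}{D^2},\qquad
|x_1-x_0|\leq2\mu+o(\mu+V).
\end{equation}
Moreover, $V\geq(1-o(1))D^3\epsilon^2\,\E[\hat r\mathbf 1_{\{\hat r\neq\ell\}}]$, and the last expectation is at least $\ell\nu-\mu/D$. Therefore
\begin{equation}\label{nu}
\nu\leq V/\vartheta^2+o(\mu+V).
\end{equation}

Next we bound $\E\varphi(x)$. By Markov's inequality, $\Pr(\hat r<1)\leq(1+o(1))\mu/D^2$. Given any $v\in C$, we have $x\geq\frac34-o(1)$ with probability $1-o(1)$. So the pairs with $\min\{\hat r,\hat r'\}<1$ contribute at most $(\frac14+o(1))\mu/D^2$.

For the other pairs we use $\varphi(x)=1/(8x)-\|x\|^2/(2x)$. We have $\E[(\ell/\hat r)\mathbf 1_{\{\hat r\geq1\}}]\leq1+\mu/D$, and $\hat r=\hat r'=\ell$ with probability $(1-\nu)^2$. So these pairs contribute at most
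\[
\frac{(1+\mu/D)^2}{8x_1}-\frac{(1-\nu)^2\|x_1\|^2}{2x_1}.
\]
Combining these bounds with~\eqref{mean}, we obtain
\begin{equation}\label{Eh}
\begin{split}
\E h(x)\leq{}&\frac{x_0-1}2+\frac1{8x_0}-\frac{(1-\nu)^2\|x_1\|^2}{2x_0}\\
&-\frac{V+(2\vartheta-\frac14)\mu-o(\mu+V)}{D^2}.
\end{split}
\end{equation}

Let $z\geq0$ be the least number such that
\[
\frac{x_0-1}2+\frac1{8x_0}-\frac{z^2}{2x_0}\leq\frac{\Psi(R_C)}\omega .
\]
Since $x_0=\omega R_C^2/y^4$, Lemma~\ref{psi}(a) shows that $z\leq\|x_0\|\leq\frac12$. If $z>0$, then parts (a) and (b) of that lemma give
\[
\bigl(\tfrac12-\vartheta\bigr)^2+\tfrac12z^2\leq\tfrac1{24}+o(1).
\]
By the Cauchy--Schwarz inequality, $\frac12-\vartheta+z\leq1/\sqrt8+o(1)$. Hence
\begin{equation}\label{z}
z\leq\vartheta-0.14 .
\end{equation}
This also holds if $z=0$, because $\vartheta\geq\frac16$.

We have $\min\{z,\|x_1\|\}\geq z-|x_1-x_0|$. By~\eqref{mean} and~\eqref{nu},
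\begin{align*}
(1-\nu)^2\|x_1\|^2&\geq z^2-2z|x_1-x_0|-2\nu z^2\\
&\geq z^2-4z\mu-2z^2V/\vartheta^2-o(\mu+V).
\end{align*}
Substituting this in~\eqref{Eh} gives
\[
\E h(x)\leq\frac{\Psi(R_C)}\omega
-\frac{(1-z^2/\vartheta^2)V+(2\vartheta-2z-\frac14)\mu-o(\mu+V)}{D^2}.
\]
By~\eqref{z} and $z\leq\frac12$, the coefficients of $V$ and $\mu$ are both at least $0.03$. So $\omega\E h(x)\leq\Psi(R_C)$, and the claim follows.
\cbdo

\medskip
Take $\pi$ from Claim~\ref{fine}, and let $\zeta_1=\mathbf 1_Z/\theta$ and $\zeta_2=\mathbf 1_{L\setminus Z}/(1-\theta)$. By Claim~\ref{rough}, these functions are at most $6D^2$, and
\[
\av{a\zeta_1}\av{a\zeta_2}\leq\frac{\bar a^2}{4\theta(1-\theta)}
\leq\bigl(\tfrac34+o(1)\bigr)\bar aD .
\]
Since $b\leq3\bar a$ and $\av b=\bar a$, we also have
\[
\Gamma(\zeta_1)\leq\frac{9\bar a}{4D},\qquad
\Gamma(\zeta_2)\leq\frac{\bar a\bigl(D+3\av{|r-D|}\bigr)}{1-\theta}=(1+o(1))\bar aD .
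\]
So the cost is at most $\Psi(R)+(\frac74+o(1))\bar aD$. By Lemma~\ref{psi}(c), $\Psi(D)\geq\Psi(R)+(2-o(1))\bar aD$. The cost is therefore at most $\Psi(D)$, and this contradiction proves Lemma~\ref{large}.
\cbdo

\medskip
We can now finish the proof of the theorem. Put $c_0=D_0^2/4$ and $C_0=D_1^2$, where we may assume $D_0<1<D_1$. Let $G$ have $n$ vertices, $f(n,k)$ edges and $\iota(G)\geq k$. By passing to a subsequence, assume that $k/n\to\kappa\in[0,c_0]\cup[C_0,\infty]$.

If $\kappa=\infty$, the lower bound follows from~\eqref{average} and~\eqref{twosided}. If $\kappa=0$, then $f(n,k)=o(n^{3/2})$ by Proposition~\ref{upper}, and Lemma~\ref{sparse} gives $f(n,k)\geq(\frac{\sqrt3}2-o(1))n\sqrt k$.

Otherwise we may also assume that $2f(n,k)/n^{3/2}\to D$. By~\eqref{average} and Proposition~\ref{upper}, $\sqrt{2\kappa}\leq D\leq\sqrt{3\kappa}$. If $\kappa\leq c_0$, then $D<D_0$, and Lemmas~\ref{profile} and~\ref{small} give $\kappa\leq D^2/3$. If $\kappa\geq C_0$, then $D>D_1$, and Lemmas~\ref{profile} and~\ref{large} give $\kappa\leq\Psi(D)$, which is~\eqref{inverse}. In both cases $f(n,k)\geq(1-o(1))F(n,k)$. Together with Proposition~\ref{upper}, this proves Theorem~\ref{main}.
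\cbdo

\end{document}
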